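# Demagnetizing factor and magnetization curve of a finite ferromagnet with parallel domain walls

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $n$ parallel domains in a rectangular ferromagnet with free edges, letting every wall find its own position. For a thin film we prove that the magnetostatic energy is strictly convex in the wall positions, so that without disorder there is exactly one equilibrium in each field. We then derive the nonlinear magnetization curve for large $n$, with a proven error bound, for any ratio of domain width to thickness. In the regime considered by Cerruti, Durin and Zapperi, the factor $\ln n+\gamma$ in the demagnetizing factor is replaced by $\ln 2n+\gamma-1-(1-\pi^2/12)/\ln n$. The same formula shows how the logarithmic growth stops when the domains become narrower than the thickness.

## I. Introduction

In soft magnets, the restoring force on a domain wall comes largely from the magnetic charges on the sample boundary [1]. Models of the Barkhausen effect describe this force by an effective demagnetizing factor $\kappa$, which also sets the cutoff of the avalanche distribution [2]. In a sample with many domains, $\kappa$ depends on the domain structure as well as on the shape.

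Cerruti, Durin and Zapperi [3] computed this dependence for a film of length $L$, height $2d$ and thickness $\epsilon$, with $n$ domains magnetized along the height. For $\epsilon\ll L/n\ll L\ll d$ and small magnetization they obtained

$$\kappa\simeq\frac{2\epsilon}{d}\,(\ln n+\gamma),\tag{1}$$

where $\gamma$ is Euler's constant. They assumed equally spaced walls, displaced them all by the same amount, and balanced the forces on the central one. The result agreed with their simulations under periodic boundary conditions.

Related calculations fall into two groups. In rock magnetism, demagnetizing factors of finite grains have been evaluated for particular domain structures [4–6]. For infinite samples, magnetization curves follow from a periodic ansatz, as in the work of Kooy and Enz [7] and, for an in-plane magnetized strip, of Gulyaev *et al.* [8].

Giuliani, Lebowitz and Lieb [9] justified the periodic ansatz for one-dimensional ground states with reflecting boundaries. They left open whether nonperiodic metastable states exist when the interaction is not a single exponential. Recent proofs of stripe optimality for Coulomb and Yukawa interactions in higher dimensions also use periodic or reflecting boundaries [10]. These results do not determine the response of a sample with free edges, where the equilibrium is not periodic and the interaction extends across the whole film.

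Here we treat free edges with no ansatz on the wall positions. Section II introduces the energy and proves its convexity in thin films. Section III gives the magnetization curve and compares it with Eq. (1). Section IV discusses hysteresis, and Sec. V concludes. The proof of the main formula is in the Appendix.

## II. Energy of the wall array

### A. Magnetostatic energy

We measure lengths in units of $L$ and set $a=\epsilon/L$ and $r=2d/L$. The edges are $x_0=0$ and $x_n=1$, and the walls are at $x_1<\dots<x_{n-1}$. The magnetization is $M_s s(x)$, with $s=(-1)^j$ on $(x_j,x_{j+1})$.

We keep the normalization of Ref. [3]; our values of $\kappa$ must be divided by $4\pi$ to obtain SI values. The charges on the two end faces have energy

$$E_m=\mu_0M_s^2\epsilon^2L\,\mathcal E,\qquad \mathcal E[s]=\int_0^1\!\!\int_0^1 s(x)K_a(x-x')s(x')\,dx\,dx',\tag{2}$$

$$K_a(x)=\left\langle\frac1{\sqrt{x^2+a^2Y^2}}-\frac1{\sqrt{x^2+a^2Y^2+r^2}}\right\rangle .\tag{3}$$

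The brackets denote an average over $Y=y-y'$, with $y$ and $y'$ uniform in $[0,1]$.

When $s$ is extended by zero, its jumps are $q_0=1$, $q_j=2(-1)^j$ for $0<j<n$, and $q_n=(-1)^n$. We will use the following identity. For any weights $q_j$ of zero sum, placed at points $z_j$ in any order,

$$\Phi(z)\equiv-\sum_{j,k}q_jq_k|z_j-z_k|=2\int S(u)^2du,\qquad S(u)=\sum_jq_j\theta(u-z_j),\tag{4}$$

where $\theta$ is the step function. It follows from $|z_j-z_k|=\int[\theta(u-z_j)-\theta(u-z_k)]^2du$.

Two integrations by parts give $\mathcal E=-\sum q_jq_kG_a(x_j-x_k)$, where $G_a''=K_a$ and $G_a(0)=G_a'(0)=0$. As $a\to0$, the only divergent part of $G_a$ is a multiple of $|x|$. By Eq. (4) it contributes a constant, since $s^2=1$. Dropping this constant leaves the thin-film energy, which we refer to as the case $a=0$:

$$\mathcal E=-\sum_{j,k}q_jq_kG(x_j-x_k),\qquad G(x)=|x|\ln|x|-x\,\mathrm{arsinh}\frac xr+\sqrt{x^2+r^2}-r.\tag{5}$$

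### B. External field

Let $m=M/M_s=\int s\,dx=-\sum q_jx_j$. In a field $H$ along the easy axis, the reduced total energy is

$$\mathcal E-2hm,\qquad h=\frac{d}{\epsilon}\frac{H}{M_s}.\tag{6}$$

We consider a sample without disorder. As in Ref. [3], the maximum number of domains is prescribed and there is no nucleation barrier. A *ground state* minimizes Eq. (6) over $0\le x_1\le\dots\le x_{n-1}\le1$. An *equilibrium* is a configuration of $n$ domains of positive width in which the force on every wall vanishes.

### C. Convexity and uniqueness of the equilibrium

Along a displacement $v$ with $v_0=v_n=0$, the second derivative of Eq. (5) is

$$Q_r(v)=-\sum_{j\ne k}q_jq_k\,K(x_j-x_k)(v_j-v_k)^2,\qquad K(x)=\frac1{|x|}-\frac1{\sqrt{x^2+r^2}}.\tag{7}$$

About half of these terms are negative. Nevertheless, the following holds.

**Result 1.** *For all $n\ge2$ and $0<r\le\infty$, the form $Q_r$ is positive definite at every configuration $0<x_1<\dots<x_{n-1}<1$. In each field the thin film has exactly one equilibrium, which is its only ground state.*

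We start with $r=\infty$. Place the weights $q_j$ at arbitrary points $z_j$. The two end weights are odd and all the others are even, so $S(u)$ is an odd integer between $z_0$ and $z_n$. Equation (4) then gives

$$\Phi(z)\ge2|z_n-z_0|,$$

with equality for $z=x$. This parity argument is the one behind the hypermetric inequalities of metric geometry [11].

We apply it to $z=v-\lambda x$ and integrate over $\lambda$. For $T\ge|A/B|$ one has

$$\int_{-T}^{T}|A-\lambda B|\,d\lambda=|B|T^2+\frac{A^2}{|B|}.$$

Hence $\int_{-T}^T\Phi(v-\lambda x)\,d\lambda=2T^2+Q_\infty(v)$ for large $T$, that is,

$$Q_\infty(v)=\int_{-\infty}^{\infty}\big[\Phi(v-\lambda x)-2|\lambda|\big]\,d\lambda\ \ge0.\tag{8}$$

If $v\neq0$, take a small $\lambda$ for which the $z_j$ are distinct. Some $z_j$ lies outside the interval between $z_0$ and $z_n$, so $S\ne0$ on a set of positive length outside that interval. The integrand is continuous and is positive at this $\lambda$. Thus $Q_\infty(v)>0$.

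The sum $Q_\infty$ remains nonnegative when restricted to any run of consecutive points. To see this, suppose that an end of the run is a wall. Add beyond it a weight of modulus one and opposite sign, with zero displacement. The argument above applies to the completed run, and the added terms vanish when the new points are sent to infinity.

For finite $r$, write $K(x)=\psi(|x|)/|x|$ with $\psi(x)=1-x/\sqrt{x^2+r^2}$. Then

$$\psi(x)=\int_0^\infty\psi''(\ell)\,(\ell-x)_+\,d\ell,\qquad \psi''(\ell)=\frac{3r^2\ell}{(\ell^2+r^2)^{5/2}}>0.$$

The quantity $(\ell-|x_j-x_k|)_+$ is the measure of the set of $u$ for which the window $(u,u+\ell)$ contains both points. Therefore

$$Q_r(v)=\int_0^\infty d\ell\,\psi''(\ell)\int du\;Q_\infty^{(u,u+\ell)}(v),\tag{9}$$

where the superscript restricts the sum to the window. Every window gives a nonnegative contribution, and those containing the whole sample give a positive one.

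It remains to show that no domain disappears in a ground state. If fewer than $n$ domains are present, a reversed domain of width $\ell$ can be added. We put it at the left edge if the first surviving domain is negative, and at the right edge otherwise. The energy changes by $4\ell\ln\ell+O(\ell)$, which is negative for small $\ell$. The minimum is therefore interior, and by strict convexity it is the only stationary point. This proves Result 1.

The window argument also proves convexity for $K=|x|^{-p}$ with $1<p<2$, and the magnetostatic exponent $p=1$ is the exact threshold. Indeed, three adjacent walls with spacing $\ell\to0$ and displacements $(-1,0,1)$ give

$$Q=16[K(\ell)-2K(2\ell)]+O(1).$$

This is negative for $0<p<1$, and also for $K_a$ with $a>0$. We have thus excluded metastable states for singular kernels with free edges. The question of Ref. [9] concerns integrable kernels, for which we do not settle it.

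## III. Demagnetizing factor and magnetization curve

Following Ref. [3], we identify $\kappa$ with the inverse susceptibility, $\kappa=H/M=(\epsilon/d)\,h/m$. We introduce the ratio of thickness to mean domain width, and an effective number of domains:

$$\sigma=\frac{n\epsilon}{L},\qquad N=\frac{n}{1+\sigma}.$$

Thus $N$ is large whenever both $n$ and $L/\epsilon$ are large, whatever their ratio. The shape of the sample enters through

$$U(x)=\frac12\left[\ln x(1-x)-\mathrm{arsinh}\frac xr-\mathrm{arsinh}\frac{1-x}r\right].$$

Its mean and variance on $[0,1]$ are

$$\bar U=-1-\mathrm{arsinh}\frac1r+\sqrt{1+r^2}-r,\qquad V=\int_0^1(U-\bar U)^2dx.\tag{10}$$

The local domain structure enters through

$$g_\sigma(m)=\int_0^\infty\left[\Omega(\sigma z)\frac{\sinh mz}{\sinh z}-me^{-2z}\right]\frac{dz}{z},\tag{11}$$

$$\Omega(z)=\langle J_0(zY)\rangle=\frac2\pi\int_0^{\pi/2}\left[\frac{\sin(\frac z2\sin\phi)}{\frac z2\sin\phi}\right]^2d\phi,\tag{12}$$

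where $J_0$ is the Bessel function. We state the result here and prove it in the Appendix.

**Result 2.** *Fix $0<m_0<1$ and $r_0>0$. There are constants $C,\beta>0$, depending only on $m_0$ and $r_0$, with the following property. If $a\ge0$, $r_0\le r\le\infty$ and $N\ge C$, then every ground state with $|m|\le m_0$ satisfies*

$$\frac{H}{M_s}=\frac{2\epsilon}{d}\left\{m\left[\ln\frac n2+\bar U-\frac{V}{\ln N}\right]+g_\sigma(m)+R\right\},\qquad |R|\le C\left(\frac{|m|}{\ln^2N}+N^{-\beta}\right).\tag{13}$$

*For $a=0$ this means that the expression in braces equals $h/2$, and it holds for every equilibrium with $|m|\le m_0$.*

Equation (13) determines $\kappa d/2\epsilon$ to within $O(\ln^{-2}N)$ throughout the range $N^{-\beta/2}\le|m|\le m_0$. The term $g_\sigma$ is the response of a periodic array, of the kind computed in Refs. [7,8]. The term $\bar U$ accounts for the finite size of the sample. The term $V$ arises because walls at different distances from the edges move by different amounts.

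### A. Role of the number of domains

For a thin film, Malmstén's integral for $\ln\Gamma$ gives

$$g_0(m)=\ln\frac{\Gamma\big(\frac{1-m}2\big)}{\Gamma\big(\frac{1+m}2\big)}=(\gamma+2\ln2)\,m+\frac{7\zeta(3)}{12}m^3+O(m^5).\tag{14}$$

For $d/L\to\infty$ we have $\bar U=-1$ and $V=1-\pi^2/12$. In the regime of Eq. (1), and in the range of $m$ just stated, we therefore obtain

$$\kappa=\frac{2\epsilon}{d}\left[\ln n+\gamma-(1-\ln2)-\frac{1-\pi^2/12}{\ln n}+\frac{7\zeta(3)}{12}m^2+O\!\left(m^4+\frac1{\ln^2n}\right)\right].\tag{15}$$

The leading logarithm of Ref. [3] is confirmed. With free edges, however, the constant is lower by $1-\ln2\simeq0.307$, and this difference persists as $n\to\infty$. Equation (1) is recovered from the linear part of Eq. (13) by omitting $V$ and replacing the mean $\bar U$ with the central value $U(1/2)=-\ln2$.

The coefficient $1-\pi^2/12$ is familiar from the capacitance of a thin wire [12]. It appears here for the same reason: all walls sit at one magnetic potential, so each end face behaves like a conductor on scales larger than a domain.

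Small systems provide an independent comparison. For $a=0$ and $r=\infty$, the equilibrium conditions are

$$\sum_{j\ne k}q_j\,\mathrm{sgn}(x_k-x_j)\ln|x_k-x_j|=h .$$

They can be solved at $h=0$ for $n\le4$. Linearizing about the solutions gives the following slopes.

| $n$ | Walls at $h=0$ | Exact $\frac12\,dh/dm$ | $\ln2n+\gamma-1$ | $\ln n+\gamma$ |
|---|---|---|---|---|
| 2 | $1/2$ | $1$ | 0.96 | 1.27 |
| 3 | $(5\mp\sqrt5)/10$ | $5\sqrt5/8\simeq1.40$ | 1.37 | 1.68 |
| 4 | $1/5,\ 1/2,\ 4/5$ | $95/59\simeq1.61$ | 1.66 | 1.96 |

These sizes are too small to test the $1/\ln n$ term, but the corrected constant already reproduces them to within 4%.

### B. Effect of the thickness

For $\sigma\ll1$, Eq. (11) gives $g_\sigma=g_0+O(|m|\sigma^2)$. For $\sigma\gg1$ we use

$$\int_0^\infty[J_0(cz)-e^{-2z}]\frac{dz}z=\ln\frac4c,\qquad\langle\ln|Y|\rangle=-\frac32,\qquad\Omega(z)=O(1/z),$$

and find $g_\sigma=m[\ln(4/\sigma)+3/2]+O(|m|/\sigma)$. The term $\ln n$ then cancels:

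$$\kappa=\frac{2\epsilon}{d}\left[\ln\frac{2L}{\epsilon}+\frac32+\bar U-\frac{V}{\ln(L/\epsilon)}+O\!\left(\frac{L}{n\epsilon}+\frac1{\ln^2(L/\epsilon)}\right)\right].\tag{16}$$

The logarithmic growth thus stops at $n\sim L/\epsilon$, and Eq. (13) describes the whole crossover. The first three terms of Eq. (16) give the demagnetizing factor of a uniformly magnetized thin prism [13]. The $1/n$ correction contained in $g_\sigma$ has the same order as the one Dunlop found for a cube [5].

## IV. Coercive field and dynamic hysteresis

By Result 1 and the implicit function theorem, the equilibrium of a pure thin film depends analytically on $h$, with $dm/dh>0$. In this model, dipolar interactions alone therefore produce neither static hysteresis nor Barkhausen jumps, for any $n$. This supports the attribution of the zero-rate coercive field to pinning in Ref. [3].

Convexity also constrains the overdamped dynamics $\dot{\mathbf x}=-\nabla[\mathcal E-2h(t)m]$. Consider two distinct solutions in which all domains keep positive width. They satisfy

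$$\frac{d}{dt}|\mathbf x-\mathbf x'|^2=-2(\mathbf x-\mathbf x')\cdot[\nabla\mathcal E(\mathbf x)-\nabla\mathcal E(\mathbf x')]<0.$$

A periodic field therefore admits at most one such solution with the same period.

## V. Conclusions

We have obtained the magnetization curve of a finite sample with many parallel walls, together with a bound on the error. The result corrects the constant in Eq. (1) for free edges and supplies the next term in $1/\ln n$. It also removes the restrictions to equal displacements, small magnetization, $L\ll d$, and domains wider than the thickness. For thin films, convexity shows that this curve is the only equilibrium branch.

Three limitations remain. We have not evaluated $C$ or optimized $\beta$. Equation (13) controls the ratio $H/M$ and slopes over finite intervals, but not the derivative at a single field. At nonzero thickness it describes ground states and does not exclude other equilibria. The effect of the edges on Barkhausen statistics in disordered samples is a separate problem, which we have not addressed.

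## VI. Appendix

We prove Result 2 by splitting the interaction into two parts. The short-range part is minimized locally by periodic patterns, and the long-range part acts only on a smooth profile. We solve the resulting continuum problem and show that it bounds the true energy from both sides.

Let $\Lambda=\ln N$ and $\tau=N^\alpha$, where $0<\alpha\le1/5$ is fixed below and $N$ is large. Constants $c,C>0$ depend only on $m_0$ and $r_0$. We write $(f,g)=\int_0^1fg\,dx$, and TV denotes total variation.

### A. Separation of scales

Equation (12) implies

$$\frac{c}{1+z}\le\Omega(z)\le\frac{C}{1+z},\qquad0\le1-\Omega(z)\le z^2.$$

The first term of Eq. (3) equals $\int_0^\infty\Omega(at)e^{-t|x|}dt$. Define

$$I_t[s]=\int_0^1\!\!\int_0^1 s(x)e^{-t|x-x'|}s(x')\,dx\,dx',$$

so that $|I_t|\le2/t$. We replace $\Omega$ by 1 for $t<\tau$ and set $a=0$ in the second term of Eq. (3). After dropping a constant independent of $s$, we obtain

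$$\mathcal E[s]=(s,\mathcal Ks)+\int_\tau^\infty\Omega(at)\Big(I_t[s]-\frac2t\Big)dt+O(a^2\tau^2),\tag{A1}$$

where $\mathcal K$ is the operator on $[0,1]$ with kernel

$$\frac{1-e^{-\tau|x|}}{|x|}-\frac1{\sqrt{x^2+r^2}}.$$

At fixed $n$ one has $I_t-2/t=O(t^{-2})$, so Eq. (A1) extends to $a=0$ by dominated convergence.

The operator $\mathcal K$ is nonnegative once $\tau r\ge2$. Indeed, the first term of its kernel has Fourier transform $\ln(1+\tau^2/p^2)$. With $w=r^2p^2/4$, the transform of $(x^2+r^2)^{-1/2}$ is

$$\int_0^\infty e^{-u-w/u}\frac{du}u\le\int_0^\infty\frac{e^{-u}\,du}{u+w}\le\ln\Big(1+\frac1w\Big).$$

The last step is inequality 5.1.20 of Ref. [14].

The kernel of $\mathcal K$ has $L^1(-1,1)$ norm at most $2\ln\tau+C$. We define $\mathcal T$ by

$$\mathcal K=2(\ln\tau+\gamma+\mathcal T),\qquad\text{so that}\qquad\|\mathcal T\|\le2\alpha\Lambda+C\tag{A2}$$

on both $L^2$ and $L^\infty$.

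### B. Short-range energy

Divide $[0,1]$ into boxes of length $b=1/\lceil\tau^{1/2}\rceil$. Suppose that in a box $B$ the profile has mean $\mu$ and $k$ interior walls, and put $\nu=k/b$. Let $\tilde s$ be its extension by repeated reflection in the ends of $B$. Then

$$I_t^B\equiv\int_B\!dx\!\int_{\mathbb R}\!dx'\,s(x)e^{-t|x-x'|}\tilde s(x')=\max_\phi\int_B\Big[2s\phi-\frac{\phi'^2+t^2\phi^2}{2t}\Big]dx.$$

The second equality holds because $e^{-t|x|}*\tilde s$ solves $-\phi''+t^2\phi=2ts$ with zero derivative at the ends of $B$.

The next bound and its convexity are due to Giuliani, Lebowitz and Lieb [9]. We include a short derivation in our notation.

Cut each domain bounded by two walls at its midpoint. This gives $k$ pieces of each sign, each with a wall at one end. On a piece of sign $\pm$ and length $\ell$, solve the equation for $\phi$ with $\phi=\lambda$ at the wall and $\phi'=0$ at the other end. That piece contributes

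$$\frac{2\ell}t-\frac12\Big(\lambda\mp\frac2t\Big)^2\tanh t\ell .$$

The resulting $\phi$ is continuous and hence admissible. By concavity of $\tanh$,

$$\frac{I_t^B}{b}-\frac2t\ \ge\ \max_\lambda\Big[-\frac\nu2\sum_\pm\Big(\lambda\mp\frac2t\Big)^2\tanh\frac{t(1\pm\mu)}{2\nu}\Big]=-\frac{\Psi(\mu,t/\nu)}t,\tag{A3}$$

where

$$\Psi(\mu,z)=\frac{4(\cosh z-\cosh\mu z)}{z\sinh z}.$$

For $k=0$ both sides vanish. Equality holds for the *regular pattern*, in which pieces of the same sign have equal lengths, because the optimal $\lambda$ then makes $\phi'$ continuous.

The function $\nu\tanh(y/\nu)$ is jointly concave for $y,\nu\ge0$ and nondecreasing in $\nu$. The right side of Eq. (A3) is therefore jointly convex in $(\mu,\nu)$ and nonincreasing in $\nu$. The same properties hold, with $\rho=\nu/n$, for

$$e(\mu,\rho)=-\int_{\tau/n}^\infty\Omega(\sigma z)\,\Psi(\mu,z/\rho)\,\frac{dz}z.$$

Replacing the true surroundings of a box by $\tilde s$ changes its contribution to $I_t$ by at most $4/t^2$. Summing over boxes and integrating over $t>\tau$ gives an error at most $4/(b\tau)$. Since $a\le1/N$, Eq. (A1) yields

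$$\mathcal E[s]\ge(s,\mathcal Ks)+\sum_Bb\,e(\mu_B,\rho_B)-C\tau^{-1/2}.\tag{A4}$$

If every box carries a regular pattern, the reverse inequality holds with $+C\tau^{-1/2}$.

We now isolate the large logarithm in $e$. Restrict to $|\mu|\le(2+m_0)/3$ and $1/2\le\rho\le2$. For small $z$,

$$\Psi(\mu,z)=2(1-\mu^2)-\tfrac16(1-\mu^2)^2z^2+O(z^4).\tag{A5}$$

The function $\Psi(\mu,z/\rho)-2(1-\mu^2)\theta(1-z)$ and its derivatives in $(\mu,\rho)$ are $O(\min(z^2,1/z))$. With $\vartheta=1/(1+\sigma)$, the bounds on $\Omega$ give

$$e=2(\mu^2-1)\Lambda_1+\vartheta\,\varphi(\mu,\rho),\qquad\Lambda_1=\int_{\tau/n}^1\Omega(\sigma z)\frac{dz}z=(1-\alpha)\Lambda+O(1).\tag{A6}$$

Here $\varphi$ and its derivatives up to third order are bounded uniformly in $n$, $\sigma$ and $\tau$.

Moreover $\varphi_{\rho\rho}\ge c$. Every $z$ contributes nonnegatively to $e_{\rho\rho}$, by convexity. By Eq. (A5), a fixed interval of small $z$ contributes at least $c\vartheta$.

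### C. Continuum problem

We seek a stationary point of

$$F=(\mu,\mathcal K\mu)+\int_0^1e(\mu,\rho)\,dx$$

subject to $\int\mu=m$ and $\int\rho=1$. The conditions are that $2\mathcal K\mu+e_\mu$ equal a constant $2h_*$ and that $e_\rho$ be constant. They can be written as

$$\Lambda_2\mu+\mathcal T\mu+f(\mu,\rho)=\frac{h_*}2,\qquad\varphi_\rho(\mu,\rho)=\text{const},\tag{A7}$$

where $f=\vartheta\varphi_\mu/4$ and $\Lambda_2=\Lambda_1+\ln\tau+\gamma=\Lambda+O(1)$.

Write $\mu=m+\eta$, with $\int\eta=0$, $|m|\le m_0+\delta$ and $\|\eta\|_\infty\le\delta$. Choose $\delta\le(1-m_0)/3$ small enough, depending only on the bounds for $\varphi$.

Since $c\le\varphi_{\rho\rho}\le C$, the second equation gives $\rho(x)$ as a smooth function of $\mu(x)$ and of the constant. Its derivative with respect to the constant lies between two positive bounds, so $\int\rho=1$ fixes that constant. The resulting map $\mu\mapsto\rho$ is uniformly Lipschitz in $L^2$ and $L^\infty$, and it gives $\rho=1$ when $\eta=0$.

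Let $P$ subtract the mean of a function. The first equation becomes

$$\eta=-\Lambda_2^{-1}P\,[\mathcal T\mu+f(\mu,\rho)].\tag{A8}$$

By Eq. (A2), the right side has $L^\infty$ norm and Lipschitz constant at most $4\alpha+C/\Lambda$. We fix $\alpha=\delta/5$. For large $N$ the map is then a contraction of the ball $\|\eta\|_\infty\le\delta$.

Its fixed point is Lipschitz in $m$. It defines $F(m)$ and, through the average of Eq. (A7), a field $h_*(m)$ with Lipschitz constant at most $C\Lambda$.

We also need to control the variation of the solution. Equation (A7) reads

$$\Lambda_1\mu+f=\tfrac12(h_*-\mathcal K\mu).$$

After eliminating $\rho$, the left side is a function of $\mu(x)$ with slope at least $(1-\alpha)\Lambda-C$. The right side is Lipschitz in $x$, so $\mathrm{TV}(\mu)$ is finite. The variation of the right side is at most $(\alpha\Lambda+C)(\mathrm{TV}(\mu)+2)$. It follows that

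$$\mathrm{TV}(\mu)\le C,\qquad\mathrm{TV}(e_\mu)=2\,\mathrm{TV}(\mathcal K\mu)\le C\Lambda.\tag{A9}$$

### D. Comparison with the wall array

Let $s$ be any configuration with at most $n$ domains, and let $\bar s$ be its mean. Positivity of $\mathcal K$ and convexity of $e$ give

$$(s,\mathcal Ks)\ge(\mu,\mathcal K\mu)+2(\mathcal K\mu,s-\mu),$$

$$e(\mu_B,\rho_B)\ge e(\mu,\rho)+e_\mu\,(\mu_B-\mu)+e_\rho\,(\rho_B-\rho).$$

In the second line, $\mu$, $\rho$ and the derivatives are those of the continuum solution at $x\in B$.

We integrate the second inequality over the sample. Its last term is nonnegative, because $e_\rho$ is a nonpositive constant and $\sum_Bb\rho_B\le1$. In the middle term, replacing the box mean $\mu_B$ by $s$ costs at most $2b\,\mathrm{TV}(e_\mu)$. Equations (A4), (A7) and (A9) then give

$$\mathcal E[s]\ge F(m)+2h_*(m)(\bar s-m)-\Delta,\qquad\Delta=C\Lambda\tau^{-1/2}.\tag{A10}$$

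For the upper bound, choose wall numbers $k_B=n\int_B\rho+O(1)$ with sum $n-1$, all even except possibly the last. This is done by rounding the cumulative sums. Let $\hat\mu$ be the step function of box averages of $\mu$.

In each box, place the regular pattern that has $k_B$ walls and mean $\hat\mu$ and starts with a positive piece. The patterns join without extra walls. The resulting profile $s_m$ has $n$ domains and mean $m$.

The primitive of $s_m-\hat\mu$ is $O(1/n)$ and vanishes at the edges. The kernel of $\mathcal K$ has variation $O(\tau)$, and $\|\hat\mu-\mu\|_1\le Cb$. Hence

$$(s_m,\mathcal Ks_m)=(\mu,\mathcal K\mu)+O(\tau/n+\Lambda b).$$

By Jensen's inequality, the box sum in Eq. (A4) is at most $\int e(\mu,\rho)\,dx$ plus a rounding error $O(1/(nb))$. After enlarging the constant in $\Delta$, we obtain

$$\mathcal E[s_m]\le F(m)+\Delta.\tag{A11}$$

Now let $s$ be a ground state in the field $h$, with magnetization $m$. For any $|m'|\le m_0+\delta$, minimality gives

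$$\mathcal E[s]-2hm\le\mathcal E[s_{m'}]-2hm'.$$

Applying Eqs. (A10) and (A11) at $m'$, we find

$$[h-h_*(m')]\,(m'-m)\le\Delta.\tag{A12}$$

If $|m|\le m_0$, we may take $m'=m\pm\tau^{-1/4}$. The Lipschitz bound on $h_*$ then yields

$$|h-h_*(m)|\le C\Lambda\tau^{-1/4}\le CN^{-\beta},\qquad\beta=\alpha/5.\tag{A13}$$

### E. Expansion of the field

Direct integration gives

$$\mathcal T1=U+\tfrac12[E_1(\tau x)+E_1(\tau(1-x))],$$

where $E_1$ is the exponential integral. Thus $\|\mathcal T1-U\|_2\le C\tau^{-1/2}$.

We also have $\|\mathcal TPU\|_2\le C$. The part of $\mathcal T$ that depends on $r$ is a bounded operator. The rest is the restriction to $[0,1]$ of the Fourier multiplier

$$\tfrac12\ln(p^{-2}+\tau^{-2})-\gamma,$$

whose modulus is at most $C+|\ln|p||$. The transform of $PU$, extended by zero, is bounded and is $O(\ln|p|/|p|)$ at large $|p|$. The product is therefore square integrable, uniformly in $\tau$.

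Equation (A8) can be written as

$$\Lambda_2\eta=-mP\mathcal T1-P\mathcal T\eta-P[f(\mu,\rho)-f(m,1)].$$

Taking $L^2$ norms and using Eq. (A2) gives $\|\eta\|_2+\|\rho-1\|_2\le C|m|/\Lambda$. Taking the scalar product with $U$ and using the symmetry of $\mathcal T$ then gives

$$(U,\eta)=-\frac{mV}{\Lambda}+O\Big(\frac{|m|}{\Lambda^2}\Big).$$

We next average Eq. (A7). The first-order variation of $f$ integrates to zero, because $\eta$ and $\rho-1$ have zero mean. We are left with

$$\frac{h_*}2=\Lambda_2m+f(m,1)+m\bar U-\frac{mV}\Lambda+O\Big(\frac{|m|}{\Lambda^2}\Big).\tag{A14}$$

Finally, $\Psi_\mu=-4\sinh\mu z/\sinh z$ and $E_1(2\tau/n)=\ln(n/2\tau)-\gamma+O(\tau/n)$. Therefore

$$\begin{aligned}\Lambda_2m+f(m,1)&=m(\ln\tau+\gamma)+\int_{\tau/n}^\infty\Omega(\sigma z)\frac{\sinh mz}{\sinh z}\frac{dz}z\\&=m\ln\frac n2+g_\sigma(m)+O\Big(\frac{|m|\tau}N\Big).\end{aligned}$$

Together with Eqs. (A13) and (A14), this proves Eq. (13). For $a=0$, Result 1 extends it to every equilibrium.

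The hypothesis $|m|\le m_0$ holds automatically for large $N$ whenever $|h|\le2m_1\ln N$, with $m_1<m_0$ fixed. This follows from Eq. (A12) with $m'=\pm(m_0+m_1)/2$, since $h_*(m')=2m'\Lambda+O(1)$.
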